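\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbin{\bar\otimes}}
\newcommand{\cst}{\mathrm{cst}.\,}
\newcommand{\Proof}{\noindent\textbf{Proof}: }
\newcommand{\QED}{\hfill\textbf{QED}\medskip}

\title{The split property for wedges in massive two-dimensional quantum field theory}
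\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the split property for wedges for every two-dimensional quantum field theory with a mass gap $m$ that satisfies two local conditions, the split property for double cones and relative Haag duality. Both conditions are necessary in a Haag dual theory. Both hold in the $P(\varphi)_2$ models, so the result confirms an expectation of M\"uger for the massive vacua of these models. We also show that the vacuum on two opposite wedges at distance $d$ is within $O(e^{-\kappa d})$ of a product state in norm, for every $\kappa<m/2$. If energy nuclearity is assumed as well, widely separated wedges satisfy modular nuclearity and their relative entanglement entropy is $O(e^{-md})$. Physically, such a vacuum cannot hide correlations between distant half-lines that only a joint measurement would reveal.
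\end{abstract}

\section{Introduction}

Two commuting algebras of observables form a split pair if they act on different factors of a tensor product decomposition of the Hilbert space~\cite{DL}. This property provides the normal product states on which entanglement measures in quantum field theory are based~\cite{HS}. If one of the two regions is bounded, it follows from bounds on the number of local degrees of freedom~\cite{BW}. For a free Dirac field, Hollands, Islam and Sanders~\cite{HIS} showed that the relative entanglement entropy of such a pair decays exponentially with the distance. They bound it by the nuclear norm of a modular map, which they estimate by two factors. One is an operator norm, small because of the mass gap and the finite propagation speed. The other is a trace norm, finite because one region is bounded.

Here we treat two unbounded regions, namely opposite wedges in two spacetime dimensions. M\"uger~\cite{Mu} showed that the split property for wedges, together with Haag duality, determines much of the structure of a theory. For example, it excludes Doplicher-Haag-Roberts sectors and even sectors localizable in wedges. He expected it to hold in interacting massive models. It is known for free fields~\cite{Mu,BL} and, mostly above a minimal distance, for integrable models whose wedge algebras are given explicitly~\cite{Le,AL}. To our knowledge it has remained open for $P(\varphi)_2$, where the construction of kink states had to be arranged so as to avoid it~\cite{Sch}, and no general criterion was available. A gap alone is not enough, as infinitely many free fields of equal mass show. Local bounds alone are not enough either. Conformal nets are now known to satisfy very strong ones~\cite{HT,Xu}, but their wedges are not split.

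We show that a gap and two local conditions together suffice (Thm.~\ref{thm:main}), and we give rates (Thms.~\ref{thm:norm} and~\ref{thm:nuc}). In Thm.~\ref{thm:nuc} we keep the division of labour of~\cite{HIS}: the gap and causality supply a small operator norm, and a compactness property does the rest. The difficulty in Thm.~\ref{thm:main} is that neither region is bounded. We therefore use the bounded region \emph{between} the wedges. It allows us to cut a doubled copy of the theory in such a way that a failure of the split property would produce perfect correlations at a large distance.

The lattice counterpart of Thm.~\ref{thm:main} is Matsui's theorem~\cite{Ma}. It rests on the area law of Hastings~\cite{Ha} (see also~\cite{BH}) and so on finite-dimensional site algebras, which are not available here. That injective factors not of type~I carry maximal correlations with their commutants goes back to Summers and Werner~\cite{SW}, and was used for spin chains in~\cite{KMSW}. Doubling combined with the local split property appears in~\cite{Sch}. The proof of Thm.~\ref{thm:norm} is modelled on the geometric ergodicity of Markov chains with a spectral gap~\cite{RR}.

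We do not prove a mass gap for any model, and we do not verify the nuclearity hypothesis of Thm.~\ref{thm:nuc} for $P(\varphi)_2$. We also leave open whether relative duality follows from the gap, Haag duality and the local split property.

\section{Massive quantum field theory in two dimensions}
\label{sec:setting}

We label a double cone by its base, an open interval $I$ of the time-zero line.

\begin{mydef}
A massive net consists of a separable Hilbert space $\cH$, a unit vector $\Omega$, a self-adjoint operator $H$, and a properly infinite von Neumann algebra $\cA(I)$ for each bounded open interval $I\subset\R$, such that:
\begin{enumerate}
\item[(i)] $\cA(I)$ increases with $I$, and the algebras of disjoint intervals commute;
\item[(ii)] $\Omega$ is cyclic for $\bigvee_I\cA(I)$;
\item[(iii)] $\alpha_t:=\mathrm{Ad}\,e^{itH}$ maps $\cA(a,b)$ into $\cA(a-|t|,b+|t|)$;
\item[(iv)] $H\Omega=0$, and $H\ge m$ on $\Omega^\perp$ for some $m>0$.
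\end{enumerate}
It is called relativistic if there is also a self-adjoint $\mathsf P$ commuting with $H$, with $|\mathsf P|\le H$, such that $\tau_x:=\mathrm{Ad}\,e^{-ix\mathsf P}$ maps $\cA(I)$ onto $\cA(I+x)$.
\end{mydef}

We write $\omega=\langle\Omega,\cdot\,\Omega\rangle$, and $P_\Omega$ for the projection onto $\C\Omega$. Scalar products are anti-linear in the first entry. The algebras of the left and right wedges are
\[
\cL_x:=\bigvee_{a<x}\cA(a,x),\qquad \cR_x:=\bigvee_{b>x}\cA(x,b).
\]
By Cor.~\ref{cor:irr} in the Appendix, a massive net is irreducible, so $\bigcap_x\cR_x=\C1$. In a relativistic net, $\Omega$ is cyclic and separating for every $\cL_x$ and $\cR_x$ by the Reeh-Schlieder argument.

Our two local conditions are the following, for all $a_1<a_2<a_3<a_4$.
\begin{enumerate}
\item[(S)] \emph{Split property.} There is a type I factor $F$ with $\cA(a_2,a_3)\subset F\subset\cA(a_1,a_4)$.
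\item[(C)] \emph{Relative duality.} $\cA(a_2,a_3)'\cap\cA(a_1,a_4)=\cA(a_1,a_2)\vee\cA(a_3,a_4)$.
\end{enumerate}
Each is a statement about subalgebras of one local algebra. Both are therefore preserved by any family of normal isomorphisms of the local algebras that is compatible with inclusions.

The main examples are the $P(\varphi)_2$ models. We call a net \emph{locally Fock} if it is isomorphic, in the sense just described, to the net of time-zero algebras of a free massive scalar field. The $P(\varphi)_2$ dynamics satisfies (iii), and the vacuum representations constructed by Glimm and Jaffe are locally Fock~\cite{GJ}. Any such representation with a unique vacuum and a mass gap is thus a locally Fock massive net. At weak coupling, uniqueness, the gap and the relativistic spectrum condition were proved in~\cite{GJS}.

\section{Split property for wedges and main results}

M\"uger's two global conditions read as follows, for all $a<b$.
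\begin{enumerate}
\item[(D)] \emph{Haag duality.} $\cA(a,b)=(\cL_a\vee\cR_b)'$.
\item[(W)] \emph{Split property for wedges.} There is a type I factor $F$ with $\cR_b\subset F\subset\cL_a'$.
\end{enumerate}
In a relativistic net, (W) covers all pairs of opposite wedges with spacelike separated edges, because $\alpha_t(\cR_b)\subset\cR_{b-|t|}$. Our main result is:

\begin{theorem}\label{thm:main}
A massive net satisfies (S) and (C) if and only if it satisfies (D) and (W). In that case $\cL_x'=\cR_x$ for all $x$.
\end{theorem}

The ``if'' part is due to M\"uger~\cite{Mu}. Given (W), the algebra $\cL_0\vee\cR_d$ is canonically isomorphic to $\cL_0\bt\cR_d$ for $d>0$. It therefore carries the normal product state $\omega\otimes\omega$.

\begin{theorem}\label{thm:norm}
In a relativistic massive net satisfying (S) and (C), for every $\kappa<m/2$,
\[
\big\|(\omega-\omega\otimes\omega)\!\upharpoonright\!\cL_0\vee\cR_d\big\|\le\cst e^{-\kappa d},\qquad d>0,
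\]
with a constant independent of $d$.
\end{theorem}

The usual cluster theorem bounds $\omega-\omega\otimes\omega$ on products $XY$ only. Thm.~\ref{thm:norm} bounds it on all joint observables of the two wedges.

\begin{corollary}\label{cor:P}
Every locally Fock massive net satisfies (D) and (W). This includes every locally Fock vacuum representation of a $P(\varphi)_2$ model with a unique vacuum and a mass gap. In the relativistic case, and in particular at weak coupling, the estimate of Thm.~\ref{thm:norm} holds.
\end{corollary}
\Proof The free massive scalar field satisfies (D)~\cite{Ar} and (W)~\cite{Mu,BL}. By Thm.~\ref{thm:main} it satisfies (S) and (C). These pass to every locally Fock net, to which Thms.~\ref{thm:main} and~\ref{thm:norm} then apply. \QED

For the last result, let $E_d(\omega)$ be the relative entanglement entropy of $\omega$ on $\cL_0\bt\cR_d$. This is the infimum of Araki's relative entropy $S(\omega\|\sigma)$ over the separable normal states $\sigma$. Let $\Delta$ be the modular operator of $(\cR_0,\Omega)$, and put
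\[
\Xi_d:\cR_0\to\cH,\qquad \Xi_d(A):=\Delta^{1/4}\tau_d(A)\Omega .
\]
We use an energy nuclearity condition of Buchholz-Wichmann type.
\begin{enumerate}
\item[(N)] For each $k>0$ there is a $c_k>0$ such that, for all $\beta,r\ge1$ and $n\in\mathbb N$, the map $\cA(0,r)\ni A\mapsto e^{-\beta H}A\Omega$ is within $n^{-k}e^{c_k(1+r/\beta)}$ in norm of a bounded map of rank less than $n$.
\end{enumerate}

\begin{theorem}\label{thm:nuc}
In a relativistic massive net satisfying (S), (C) and (N), there is an $s>0$ such that $\Xi_d$ is nuclear for all $d\ge s$, and
\[
E_d(\omega)\le\cst e^{-md},\qquad d\ge s .
\]
\end{theorem}

\begin{remark}
Thm.~\ref{thm:main} does not use spatial translations. It therefore also applies to a ground state on an ultrastatic spacetime whose Cauchy surface has a proper $1$-Lipschitz function $x$ onto $\R$, with $\cA(I)$ the algebra of $x^{-1}(I)$. The gap cannot be dropped: a holomorphic conformal net restricted to the line satisfies (i)--(iii), (S) and (C), but not (W).
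\end{remark}

\section{Von Neumann algebras and Tomita-Takesaki theory}

We use four standard facts. All Hilbert spaces are separable.
\begin{enumerate}
\item[(F1)] If $F$ is a type I factor and $\cQ\subset F'$ a von Neumann algebra, then $F\vee\cQ\cong F\bt\cQ$ and $F'\cap(F\vee\cQ)=\cQ$. Every von Neumann algebra $\cM\supset F$ is of this form, with $\cQ=F'\cap\cM$. If $\cM$ is a type I factor, so is $\cQ$.
\item[(F2)] Two faithful normal representations of a von Neumann algebra with properly infinite commutants are unitarily equivalent~\cite[Ch.~V]{Ta}.
\item[(F3)] For unit vectors $\xi,\eta$ with vector states $\omega_\xi,\omega_\eta$ on $\cM$,
\[
\inf\{\|v\xi-\eta\|^2: v\in\cM'\text{ unitary}\}\le\|\omega_\xi-\omega_\eta\| .
\]
This is the Bures-Uhlmann theorem~\cite{Bu,Al}, combined with the Russo-Dye theorem.
\item[(F4)] A factor $\cM$ generated by an increasing sequence of type I factors is injective. If it is not itself of type I, then $\cM\cong\cM\bt\cT$, where $\cT=\bigotimes_{j\ge1}(M_2(\C),\mathrm{tr})$ is the hyperfinite II$_1$ factor. Indeed, both sides are injective with the same type and flow of weights, so the classification of injective factors applies~\cite{Co,Hg}, \cite[Chs.~XVI, XVIII]{Ta}.
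\end{enumerate}

Let $\Omega$ be cyclic and separating for $\cM$, with modular operator $\Delta_\cM$ and conjugation $J_\cM$. For $A\in\cM$ we put $\iota_\cM(A):=\Delta_\cM^{1/4}A\Omega$ and $\|A\|_\cM:=\|\iota_\cM(A)\|$. The map $\iota_\cM$ is a contraction with dense range. It satisfies $\langle\Omega,\iota_\cM(A)\rangle=\omega(A)$ and
\begin{equation}\label{eq:pair}
\omega(J_\cM BJ_\cM\,A)=\langle\iota_\cM(B),\iota_\cM(A)\rangle,\qquad A,B\in\cM .
\end{equation}
If $\Omega$ is cyclic and separating for both $\cM_1\subset\cM_2$, then~\cite{BDL}
\begin{equation}\label{eq:mono}
\|A\|_{\cM_2}\le\|A\|_{\cM_1},\qquad A\in\cM_1 .
\end{equation}
The following known consequence of Borchers' theorem (cf.~\cite{BL,BDL}) turns the gap into a contraction of these norms.

\begin{proposition}\label{prop:bor}
In a relativistic massive net, $\Xi_s(A)=e^{-sH}\Delta^{1/4}A\Omega$ for $A\in\cR_0$ and $s\ge0$. Consequently
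\begin{equation}\label{eq:gap}
\|A\|_{\cR_x}\le e^{-ms}\|A\|_{\cR_{x+s}}\qquad\text{if }A\in\cR_{x+s},\ \omega(A)=0 .
\end{equation}
\end{proposition}
\Proof Put $\mathsf P_\pm=(H\pm\mathsf P)/2\ge0$, so that $e^{-is\mathsf P}=e^{is\mathsf P_-}e^{-is\mathsf P_+}$. For $s\ge0$, the adjoint action of each factor maps $\cR_0$ into itself. Borchers' theorem~\cite{Bo} gives $\Delta^{iu}\mathsf P_\pm\Delta^{-iu}=e^{\pm2\pi u}\mathsf P_\pm$. Hence, for real $u$,
\[
\Delta^{iu}\tau_s(A)\Omega=\exp(ise^{-2\pi u}\mathsf P_-)\exp(-ise^{2\pi u}\mathsf P_+)\Delta^{iu}A\Omega .
\]
Both sides continue analytically to $-1/2<\mathrm{Im}\,u<0$, and $u=-i/4$ gives the first claim. The second follows from (iv) and translation covariance. \QED

\section{Proof of the main theorems}

\subsection{The split property}

We first show that the gap forces an algebra to be of type I if everything outside its type I subfactors lies far to the right.

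\begin{proposition}\label{prop:typeI}
In a massive net, let $\cN$ be generated by an increasing sequence of type I factors $G_n$. Suppose that $\cR_b\subset\cN$ for some $b$, and that $G_n'\cap\cN\subset\cR_{x_n}$ with $x_n\to\infty$. Then $\cN$ is a type I factor.
\end{proposition}
\Proof Put $\cN_n=G_n'\cap\cN$. The centre of $\cN$ lies in $\bigcap_n\cR_{x_n}=\C1$, so $\cN$ is a factor. By (F1), $\cN\cong G_n\bt\cN_n$, and $\cN_n$ is a factor generated by the increasing type I factors $G_n'\cap G_k$, $k>n$.

Fix $n$ with $x_n>b$. If $u\in\cN_n$ and $|t|<x_n-b$, then $\alpha_t(u)\in\cR_b\subset\cN$. Thm.~\ref{thm:cluster}(a) in the Appendix therefore gives
\begin{equation}\label{eq:less}
|\omega(vu)-\omega(v)\omega(u)|\le e^{-m(x_n-b)}<1
\end{equation}
for all unitaries $u\in\cN_n$ and $v\in\cN'$.

Suppose that $\cN$ is not of type I. Then neither is $\cN_n$. By (F4) we can write $\cN\cong\cQ\bt\cT$, where $1\otimes\cT$ corresponds to a subalgebra of $\cN_n$. Let $u_j\in\cN_n$ be the matrix $\mathrm{diag}(1,-1)$ in the $j$-th tensor factor of $\cT$. Consider the functionals $\psi=\phi\otimes\mathrm{tr}(y\,\cdot\,)$, with $\phi\in\cQ_*$ and $y$ in a finite tensor product of matrix algebras. Each satisfies $\psi(u_j\cdot u_j)=\psi$ and $\psi(u_j)=0$ for large $j$. Their span is norm dense in $\cN_*$, so
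\[
\big\|(\omega(u_j\cdot u_j)-\omega)\!\upharpoonright\!\cN\big\|\to0,\qquad\omega(u_j)\to0 .
\]
By (F3) there are unitaries $v_j\in\cN'$ with $\|v_ju_j\Omega-\Omega\|\to0$. Thus $\omega(v_ju_j)-\omega(v_j)\omega(u_j)\to1$, which contradicts~\eqref{eq:less}. \QED

To apply this we need type I factors with a common left edge. The factors provided by (S) have two edges, which may be entangled with one another. We deal with this by folding the line, so that both edges come to lie at the same place. The \emph{doubled net} on $\cH\otimes\cH$ is
\[
\cB(I):=\cA(I)\bt\cA(-I).
\]
With the vector $\Omega\otimes\Omega$ and the Hamiltonian $H\otimes1+1\otimes H$, it is a massive net with the same $m$. Its right wedge algebras are $\cB(x,\infty)=\cR_x\bt\cL_{-x}$.

\begin{lemma}\label{lem:fold}
Assume (S) and (C), and let $0<a<b$. Then there is a type I factor $\cN$ with $\cB(b,\infty)\subset\cN\subset\cB(a,\infty)$.
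\end{lemma}
\Proof Let $y>a$. By (S) there is a type I factor between $\cA(a,y)$ and $\cA(0,y+1)$, and it commutes with $\cA(-y,-a)$. Hence $A_1\otimes A_2\mapsto A_1A_2$ extends to a normal isomorphism
\[
\sigma:\cB(a,y)\to\cA(a,y)\vee\cA(-y,-a).
\]
These maps are compatible as $y$ increases. By (C),
\begin{equation}\label{eq:sigma}
\sigma(\cB(x,y))=\cA(-x,x)'\cap\cA(-y,y),\qquad a\le x<y .
\end{equation}
Put $x_0=a$ and $x_n=b+n-1$ for $n\ge1$. Choose type I factors
\[
\cA(-x_n,x_n)\subset F_n\subset\cA(-x_{n+1},x_{n+1}),\qquad n\ge0 .
\]
For $j<n$, the algebra $F_j'\cap F_n$ is a type I factor. By~\eqref{eq:sigma} it lies in $\sigma(\cB(x_j,x_{n+1}))$, and for $n>j+1$ it contains $\sigma(\cB(x_{j+1},x_n))$. So we may define
\[
G_{j,n}:=\sigma^{-1}(F_j'\cap F_n),\qquad G_n:=G_{0,n},\qquad\cN:=\bigvee_{n\ge1}G_n,
\]
and we have $\cB(b,\infty)\subset\cN\subset\cB(a,\infty)$. For $k>n$, the factor $G_k$ is generated by the commuting factors $G_n$ and $G_{n,k}$. By (F1),
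\[
G_n'\cap\cN=\bigvee_{k>n}G_{n,k}\subset\cB(x_n,\infty).
\]
Prop.~\ref{prop:typeI}, applied to the doubled net, shows that $\cN$ is a type I factor. \QED

\noindent\textbf{Proof of Theorem~\ref{thm:main}}:
Assume (S) and (C), and let $a<b$. After a shift of the coordinate we may take $a>0$. The factor of Lemma~\ref{lem:fold} satisfies $\cR_b\otimes1\subset\cN$ and $\cR_a'\otimes1\subset\cN'$. Hence $X\otimes Y\mapsto XY$ extends to a faithful normal representation of $\cR_a'\bt\cR_b$ on $\cH$. Its commutant contains $\cA(a,b)$ and is therefore properly infinite. So is the commutant $\cR_a\bt\cR_b'$ of the defining representation on $\cH\otimes\cH$. By (F2) there is a unitary $W:\cH\to\cH\otimes\cH$ with
\begin{equation}\label{eq:W}
WXYW^*=X\otimes Y,\qquad X\in\cR_a',\ Y\in\cR_b .
\end{equation}
The type I factor $F=W^*(1\otimes B(\cH))W$ satisfies $\cR_b\subset F\subset\cR_a\subset\cL_a'$. This proves (W).

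For (D), use (S) to choose type I factors $\cA(a,b)\subset F_1\subset F_2\subset\cdots$, each inside a local algebra, such that every local algebra lies in some $F_n$. They generate $B(\cH)$ by irreducibility. By (F1),
\[
\cA(a,b)'=(\cA(a,b)'\cap F_1)\vee F_1',\qquad F_1'=\bigvee_n(F_1'\cap F_n).
\]
By (C), the algebras $\cA(a,b)'\cap F_1$ and $F_1'\cap F_n$ lie in $\cL_a\vee\cR_b$. So $\cA(a,b)'\subset\cL_a\vee\cR_b$, and the reverse inclusion is locality.

For completeness we recall the converse from~\cite{Mu}. Assume (D) and (W). Given $a_2<a_3$, write $\cH=\cH_1\otimes\cH_2$ such that $\cL_x=N_x\otimes1$ for $x\le a_2$ and $\cR_y=1\otimes Q_y$ for $y\ge a_3$. Then (D) says that $\cA(x,y)=N_x'\bt Q_y'$. Since $\bigcap_yQ_y=\C1$, letting $y\to\infty$ gives $\cR_x=N_x'\bt B(\cH_2)=\cL_x'$. As $a_2$ was arbitrary, this holds for all $x$. Next,
\[
\cA(a_2,a_3)'\cap\cA(a_1,a_4)=(N_{a_2}\cap N_{a_1}')\bt(Q_{a_3}\cap Q_{a_4}')=\cA(a_1,a_2)\vee\cA(a_3,a_4),
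\]
which is (C). Finally, if $\cR_{a_2}\subset F_1\subset\cR_{a_1}$ and $\cR_{a_4}\subset F_2\subset\cR_{a_3}$ are type I factors, then $F_2'\cap F_1$ is the factor required in (S). \QED

\subsection{Decay in norm}

We now represent the vacuum correlations by powers of a transfer operator. We split this operator into a part of finite rank and a part controlled by the gap.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:norm}}:
Choose a type I factor $\cR_1\subset F\subset\cR_0$. The vector $\Omega$ is cyclic and separating for $F$. We may thus identify $\cH$ with a space of Hilbert-Schmidt operators, in such a way that $\Omega=\rho^{1/2}$ and $\iota(A):=\iota_F(A)=\rho^{1/4}A\rho^{1/4}$, where $\rho$ is the density matrix of $\omega$ on $F$.

Fix $\ell>0$, and put $q=e^{-m\ell}$ and $\tau=\tau_{\ell+1}$. Then $\tau(F)\subset\cR_{\ell+1}\subset\cR_1\subset F$. For $A\in F$ with $\omega(A)=0$, eqs.~\eqref{eq:mono} and~\eqref{eq:gap} give
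\[
\|\tau(A)\|_F\le\|\tau(A)\|_{\cR_1}\le q\|\tau(A)\|_{\cR_{\ell+1}}\le q\|\tau(A)\|_{\tau(F)}=q\|A\|_F .
\]
Hence $T\iota(A):=\iota(\tau(A))$ defines a contraction of the form
\[
T=P_\Omega+T_0,\qquad P_\Omega T_0=T_0P_\Omega=0,\qquad\|T_0\|\le q .
\]

For a bounded operator $Z$ on $\cH$, let $\nu(Z)\in[0,\infty]$ be the norm of the linear functional
\[
J_FBJ_F\otimes A\mapsto\langle\iota(B),Z\iota(A)\rangle,\qquad A,B\in F,
\]
with respect to the spatial norm on the algebraic tensor product of $F'$ and $F$. It has three properties.
\begin{enumerate}
\item[(a)] $\nu(Z)\le\|Z\|_1$. Indeed, a rank one $Z$ gives a product functional, and $\iota$ is a contraction.
\item[(b)] If $Z\iota=\iota\circ\Phi$ with $\Phi:F\to F$ completely positive, then $\nu(Z)=\langle\Omega,Z\Omega\rangle$. Indeed, by~\eqref{eq:pair} the functional is $X\otimes A\mapsto\omega(X\Phi(A))$. This is positive on the spatial tensor product, because $F$ is of type I.
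\item[(c)] If $d\ge n(\ell+1)+1$, then $\|(\omega-\omega\otimes\omega)\!\upharpoonright\!\cL_0\vee\cR_d\|\le\nu(T_0^n)$. This follows from~\eqref{eq:pair} and Kaplansky's density theorem, since $T_0^n=T^n-P_\Omega$, $\cL_0\subset F'$ and $\cR_d\subset\tau^n(F)$.
\end{enumerate}

Choose a spectral projection $p$ of $\rho$ of finite rank $D$, with $\omega(p^\perp)\le q^2$. For a self-adjoint $V\in F$ commuting with $\rho$, write $\widehat Vh:=VhV$. Then $\widehat V\iota(A)=\iota(VAV)$. The operators $\widehat p$ and $\widehat{p^\perp}$ are mutually orthogonal projections on $\cH$, and $\widehat p$ has rank $D^2$. We decompose
\[
T_0=K+S,\qquad K:=\widehat p\,T-P_\Omega,\qquad S:=(1-\widehat p\,)T .
\]
Since $\|(1-\widehat p\,)\Omega\|=\omega(p^\perp)^{1/2}\le q$, we have
\begin{equation}\label{eq:KS}
\|K\|_1\le D^2+1,\qquad\|\widehat{p^\perp}\,T\|\le\|S\|\le2q .
\end{equation}
Next put $V_\pm=q^{1/4}p\pm q^{-1/4}p^\perp$. Then $1-\widehat p=\widehat{p^\perp}+\frac12\widehat V_+-\frac12\widehat V_-$, so $S=S_+-S_-$ with
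\[
S_+:=\big(\widehat{p^\perp}+\tfrac12\widehat V_+\big)T,\qquad S_-:=\tfrac12\widehat V_-T .
\]
Both $S_+$ and $S_-$ come from completely positive maps as in (b), and so does every product of them. By~\eqref{eq:KS}, their sum
\[
S_++S_-=\big(q^{1/2}\,\widehat p+(1+q^{-1/2})\,\widehat{p^\perp}\big)T
\]
has norm at most $q^{1/2}+2q+2q^{1/2}\le5q^{1/2}$. Expanding $S^n$ into $2^n$ products and applying (b) to each gives
\[
\nu(S^n)\le\langle\Omega,(S_++S_-)^n\Omega\rangle\le(5q^{1/2})^n .
\]
Finally, $T_0^n=S^n+\sum_{j=0}^{n-1}S^jKT_0^{\,n-1-j}$. By (a) and~\eqref{eq:KS},
\[
\nu(T_0^n)\le(5q^{1/2})^n+n(D^2+1)(2q)^{n-1}\le\cst(5q^{1/2})^n ,
\]
where the constant depends on $\ell$ but not on $n$. By (c), the claim holds with the rate $(m\ell/2-\log5)/(\ell+1)$. This tends to $m/2$ as $\ell\to\infty$. \QED

\subsection{Modular nuclearity}

Thm.~\ref{thm:norm} allows us to compress a wedge into a bounded region, where (N) applies. Throughout this subsection the net is relativistic and satisfies (S) and (C).

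\begin{lemma}\label{lem:compress}
For each $r\ge1$ there is a $*$-homomorphism $\pi_r:\cR_0\to\cA(0,r)$ such that
\[
\|A-\pi_r(A)\|_{\cR_0}\le\cst e^{-mr/16}\|A\|,\qquad A\in\cR_0,
\]
with a constant independent of $r$.
\end{lemma}
\Proof Take $W$ as in~\eqref{eq:W} for $a=0$, $b=r$, and recall that $\cR_0'=\cL_0$. The vector $W^*(\Omega\otimes\Omega)$ induces $\omega\otimes\omega$ on $\cL_0\vee\cR_r$. Apply (F3), and Thm.~\ref{thm:norm} with $\kappa=m/4$. After multiplying $W$ on the right by a unitary in $(\cL_0\vee\cR_r)'$, we then have
\[
\varepsilon:=\|W\Omega-\Omega\otimes\Omega\|\le\cst e^{-mr/8}.
\]
Put $\pi_r(A)=W^*(A\otimes1)W$. This commutes with $\cL_0$ and $\cR_r$, so it lies in $\cA(0,r)$ by (D). For $X\in\cL_0$ we have $\omega(X\pi_r(A))=\langle W\Omega,(XA\otimes1)W\Omega\rangle$, and therefore
\[
|\omega(X(A-\pi_r(A)))|\le2\varepsilon\|X\|\|A\| .
\]
Choose $X=J_{\cR_0}(A-\pi_r(A))J_{\cR_0}$. Then~\eqref{eq:pair} gives $\|A-\pi_r(A)\|^2_{\cR_0}\le4\varepsilon\|A\|^2$. \QED

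\noindent\textbf{Proof of Theorem~\ref{thm:nuc}}:
Let $\gamma$ be the constant in Thm.~\ref{thm:cluster}(b). Put $k=16/\gamma$ and $s=\max(1,8\gamma c_k/m)$. For $A\in\cR_0$, the operator $J_{\cR_0}\tau_s(A)J_{\cR_0}\in\cL_0$ commutes with $\alpha_t\tau_s(A)$ for $|t|<s$. By~\eqref{eq:pair} and Thm.~\ref{thm:cluster}(b),
\begin{equation}\label{eq:interp}
\|\Xi_s(A)\|^2\le\|A\|^{2-\gamma}\max\big(\|e^{-sH}A\Omega\|,\|e^{-sH}A^*\Omega\|\big)^\gamma .
\end{equation}
Given $n$, put $r=1+(64/m)\log n$. Let $\Theta$ be the map of rank less than $n$ provided by (N) for $\beta=s$. The subspace
\[
\cV_n:=\{A\in\cR_0:\Theta(\pi_r(A))=0=\Theta(\pi_r(A)^*)\}
\]
is closed and has codimension less than $2n$. For $A\in\cV_n$ we apply~\eqref{eq:interp} to $\pi_r(A)$, and Prop.~\ref{prop:bor} and Lemma~\ref{lem:compress} to $A-\pi_r(A)$. By our choice of $k$, $r$ and $s$,
\[
\|\Xi_s(A)\|\le\Big[\big(n^{-k}e^{c_k(1+r/s)}\big)^{\gamma/2}+\cst e^{-mr/16}\Big]\|A\|\le\cst n^{-4}\|A\| .
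\]
Lifting an Auerbach basis of $\cR_0/\cV_n$ gives a projection with kernel $\cV_n$ and norm at most $4n$. Composing $\Xi_s$ with it, we get a map $\Xi^{(n)}$ of rank less than $2n$ with $\|\Xi_s-\Xi^{(n)}\|\le\cst n^{-3}$. The nuclear norm of a finite rank map is at most its rank times its norm. So the series $\sum_j(\Xi^{(2^{j+1})}-\Xi^{(2^j)})$ converges in nuclear norm, and $\Xi_s$ is nuclear.

For $d\ge s$, Prop.~\ref{prop:bor} gives
\[
\Xi_d=\omega(\cdot)\Omega+e^{-(d-s)H}(1-P_\Omega)\,\Xi_s ,
\]
so $\|\Xi_d\|_1\le1+e^{-m(d-s)}\|\Xi_s\|_1$. The inequality $E_d(\omega)\le\log\|\Xi_d\|_1$ of Hollands and Sanders~\cite{HS}, which is also the starting point of~\cite{HIS}, completes the proof. \QED

\appendix
\section{A cluster theorem from finite propagation speed}

Part (a) below is a form of Fredenhagen's cluster theorem~\cite{Fr}. Estimates like (b) occur in the study of nuclearity conditions, cf.~\cite{BY}. They replace the one-particle propagation estimate of~\cite{HIS} in an interacting theory.

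\begin{theorem}\label{thm:cluster}
Assume (iv). Let $A,B\in B(\cH)$ satisfy $[\alpha_t(A),B]=0$ for $|t|<d$. Then:
\begin{enumerate}
\item[(a)] $|\omega(BA)-\omega(B)\omega(A)|\le e^{-md}\|A\|\|B\|$;
\item[(b)] $|\omega(BA)|\le\|B\|\,\|A\|^{1-\gamma}\max\big(\|e^{-dH}A\Omega\|,\|e^{-dH}A^*\Omega\|\big)^\gamma$, with a numerical constant $0<\gamma<1$.
\end{enumerate}
\end{theorem}
\Proof Put $f(z)=\langle B^*\Omega,e^{izH}A\Omega\rangle$ for $\mathrm{Im}\,z\ge0$, and $f(z)=\langle A^*\Omega,e^{-izH}B\Omega\rangle$ for $\mathrm{Im}\,z\le0$. The two expressions agree on $(-d,d)$. Hence $f$ is holomorphic on $G=\C\setminus\{t\in\R:|t|\ge d\}$, with
\[
|f(z)|\le\|A\|\|B\|,\qquad|f(z)-\omega(A)\omega(B)|\le e^{-m|\mathrm{Im}\,z|}\|A\|\|B\| .
\]
The principal root $w(z)=\sqrt{d^2-z^2}$ is holomorphic on $G$. It satisfies $0\le\mathrm{Re}\,w\le d+|\mathrm{Im}\,z|$, and $\mathrm{Re}\,w$ tends to zero at the two slits. So $(f-\omega(A)\omega(B))e^{mw}$ is bounded on $G$, and its boundary values are at most $\|A\|\|B\|$ in modulus. The Phragm\'en-Lindel\"of principle at $z=0$ gives (a).

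On the lines $\mathrm{Im}\,z=\pm d$, the modulus of $f$ is at most $\|B\|$ times the maximum in (b). Apply the two-constants theorem on $G\cap\{|\mathrm{Im}\,z|<d\}$. This gives (b), with $\gamma$ the harmonic measure of the two lines seen from $0$. By scaling, $\gamma$ does not depend on $d$. \QED

\begin{corollary}\label{cor:irr}
In a massive net, $\bigvee_I\cA(I)=B(\cH)$.
\end{corollary}
\Proof Let $B$ commute with all $\cA(I)$. By (iii), part (a) applies to every local $A$ and every $d$, so $\omega(BA)=\omega(B)\omega(A)$. By (ii) this gives $B^*\Omega=\omega(B^*)\Omega$. Since (ii) also makes $\Omega$ separating for the commutant, $B$ is a scalar. \QED

\end{document}
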